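\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\err}{\mathrm{err}}
\newcommand{\anc}{\mathrm{anc}}
\newcommand{\merm}{m_{\mathrm{ERM}}}
\newcommand{\mprop}{m_{\mathrm{prop}}}

\begin{document}

\title{Empirical risk minimization within $k$-Helly concept classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A concept class is {\em $k$-Helly} if a set of labelled examples is realizable as soon as all its subsets of size at most $k$ are. We study how many examples are needed to PAC learn such a class by empirical risk minimization (ERM), under the {\em best} rule for choosing among the consistent hypotheses. For VC-dimension $d$ and constant confidence, the known upper bound was ${\cal O}(dk^3\log k/\varepsilon)$, while the known lower bounds were logarithmic in $k$. We show that the dependence on $k$ is polynomial: ${\cal O}(dk\log k/\varepsilon)$ examples always suffice, and $\Omega(dk^{1/10}/\varepsilon)$ are sometimes necessary. We also show that ERM is not optimal among proper learners. For every small $\varepsilon$, there is a finite binary class on which every ERM needs $\Omega(\varepsilon^{-1}\log(1/\varepsilon))$ examples, whereas some proper learner needs only ${\cal O}(\varepsilon^{-1}(\log\log(1/\varepsilon))^2)$. Up to the $\log\log$ factors, no larger gap is possible.
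\end{abstract}

\section{Introduction}\label{sec:intro}

Standard notions of learning theory can be found in~\cite{SB14}.
Let $H \subseteq \{0,1\}^X$ be a concept class. An {\em example} is a pair $(x,y) \in X \times \{0,1\}$. A hypothesis $h$ {\em violates} it if $h(x) \neq y$, and we write $V(h)$ for the set of all examples violated by $h$. A hypothesis is {\em consistent} with a set of examples if it violates none of them, and the set is {\em realizable} if some $h \in H$ is consistent with it. Given a distribution $P$ on examples, the error of $h$ is $\err(h) = P(V(h))$, and $P$ is realizable if some $h^* \in H$ has error $0$. A learner receives $n$ independent examples from an unknown realizable distribution, and it may use randomness. We compare two kinds of learners:
\begin{itemize}
\item A {\em proper} learner has to output a member of $H$.
\item An {\em ERM} learner has to output a member of $H$ that is consistent with all its $n$ examples.
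\end{itemize}
Let $\mprop(\varepsilon,\delta)$, resp. $\merm(\varepsilon,\delta)$, be the least $n$ for which some proper learner, resp. some ERM learner, has error at most $\varepsilon$ with probability at least $1-\delta$, for every realizable $P$. Thus $\merm$ refers to the best way of breaking ties between consistent hypotheses. As usual, all events are assumed to be measurable, which is automatic if $X$ is countable.

If $H$ has VC-dimension $d \geq 1$, then every ERM learner succeeds with ${\cal O}((d\log(1/\varepsilon) + \log(1/\delta))/\varepsilon)$ examples~\cite{VC74,BEHW89}. On a nontrivial class, every learner needs $\Omega((d+\log(1/\delta))/\varepsilon)$ examples~\cite{EHKV89}. The latter bound is attained by majority votes~\cite{Han16,RZ26}, but these are not proper. For several important classes it is also attained by a well-chosen ERM, such as the closure algorithm for intersection-closed classes~\cite{Dar15} and the support vector machine for halfspaces~\cite{BHMZ20}.

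\medskip
\noindent
Bousquet, Hanneke, Moran and Zhivotovskiy~\cite{BHMZ20} related the factor $\log(1/\varepsilon)$ to a Helly-type property. Let us call $H$ {\em $k$-Helly}, where $k \geq 2$, if every unrealizable set of examples has an unrealizable subset of size at most $k$. The least such $k$ is the dual Helly number of~\cite{BHMZ20}, and the coVC dimension of~\cite{KLMY19}. For $k$-Helly classes, Theorems 8 and 9 of~\cite{BHMZ20} give
$$\mprop = {\cal O}\left(\frac{k^2}{\varepsilon}\Big(d\log k + \log\frac1\delta\Big)\right), \qquad \merm = {\cal O}\left(\frac{k^3}{\varepsilon}\Big(d\log k + \log\frac1\delta\Big)\right).$$
The lower bounds in~\cite{BHMZ20} grow only logarithmically with $k$, and they apply to all proper learners alike. This leaves two questions. Is the dependence of $\merm$ on $k$ logarithmic or polynomial? And is there always an ERM that is as good as the best proper learner, up to a constant factor? To our knowledge, both were open. We answer both.

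\subsection*{Our Contributions}

\paragraph{Upper bound.} We prove that $\merm = {\cal O}(k(d\log k + \log(1/\delta))/\varepsilon)$ for every $k$-Helly class (Theorem~\ref{thm:upper}). This improves the previous bound for ERM by a factor $k^2$.

The method comes from Ducoffe's algorithm for the radius of a graph whose balls have Helly number $k$~\cite[Section 3]{Duc20}, which is itself in the spirit of Clarkson's algorithm~\cite{Cla95}. There, random sampling yields candidate centers that violate few constraints, and each new candidate must satisfy all the constraints violated by the earlier ones. The sets of violated constraints are then pairwise disjoint, and after $k$ rounds the Helly property certifies that a solution exists. We run this scheme with examples as constraints. The new difficulty is that only the sampled constraints can be enforced, and so we have to bound how much each round overfits.

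\paragraph{Lower bound and separation.} We construct finite binary classes with the following properties.
\begin{itemize}
\item They are $k$-Helly, and every ERM learner needs $\Omega(dk^{1/10}/\varepsilon)$ examples to learn them, provided $d \geq \log_2 k$ and $\varepsilon$ is small enough (Theorem~\ref{thm:lower}). In this range and for constant $\delta$, the worst-case sample complexity of ERM is therefore $d\,k^{\Theta(1)}/\varepsilon$.
\item The basic class of the construction has a proper learner that needs only ${\cal O}(\log^2 k/\varepsilon)$ examples, for all $\varepsilon$ and constant $\delta$. For a suitable $k$, the ratio $\merm/\mprop$ is then $\Omega(\log(1/\varepsilon)/(\log\log(1/\varepsilon))^2)$ (Theorem~\ref{thm:separation}). By the classical bounds above, this ratio is ${\cal O}(\log(1/\varepsilon))$ for every nontrivial class.
\end{itemize}
The hypotheses are subtrees of a binary tree, and the target is a path from the root to a leaf. We tune the distribution so that the part of the tree left untouched by the sample resembles a critical branching process. It contains many long paths, among which the target cannot be recognized. To make the Helly number small, we add hypotheses called forks. Every sufficiently large subtree contains a fork, but the untouched subtree is typically too small to contain one. An ERM learner must then output a long wrong path. A proper learner may instead output a fork that violates a few examples of its sample.

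\smallskip
\noindent
Closest to our work is~\cite{BHMZ20}. We use its proper learner as a subroutine, and the step that combines $k+1$ candidates into one hypothesis (Lemma~\ref{lem:helly}) is the projection of~\cite{KLMY19,BHMZ20}. Applying uniform convergence inside the error region of another hypothesis is an idea of Simon~\cite{Sim15} and Hanneke~\cite{Han16}. Hiding the target on points of probability zero is the device of~\cite{DS14,BHMZ20}. Our analysis of a path planted in a random tree is a standard second-moment computation; see~\cite{LPP95,ACHZ08}. We do not determine the exact exponent of $k$, which lies between $1/10$ and $1$. We also leave open whether the lower bound remains polynomial when $d$ is a constant.

\section{An ERM learner for $k$-Helly classes}\label{sec:upper}

Throughout this section, $H$ is a $k$-Helly class of VC-dimension at most $d$, where $d \geq 1$.

\paragraph{Sampling.} We need two known results. In both, $C_1$ and $C_2$ are absolute constants.

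\begin{lemma}[\cite{VC74,BEHW89}]\label{lem:vc}
Let $\alpha,\beta \in (0,1)$. Draw at least $C_1(d\ln(2/\alpha) + \ln(1/\beta))/\alpha$ examples from a realizable distribution. With probability at least $1-\beta$, every $h \in H$ consistent with them has error at most $\alpha$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 5 and Theorem 8]{BHMZ20}}]\label{lem:bhmz}
For $\alpha,\beta \in (0,1)$, every $k$-Helly class of VC-dimension at most $d$ satisfies $\mprop(\alpha,\beta) \leq C_2k^2(d\ln(k+1) + \ln(1/\beta))/\alpha$.
\end{lemma}

\paragraph{The Helly property.} If $T$ is a realizable set of examples, let $H[T]$ be the class of all $h \in H$ consistent with $T$. This class is again $k$-Helly. Indeed, if $S$ is unrealizable in $H[T]$, then $S \cup T$ has a subset $W$ of size at most $k$ that is unrealizable in $H$, and $W \cap S$ is unrealizable in $H[T]$.

\begin{lemma}\label{lem:helly}
For any $h_0,\ldots,h_k \in H$, there is an $h \in H$ that is consistent with every example violated by at most one of $h_0,\ldots,h_k$.
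\end{lemma}

\begin{proof}
Any $k$ such examples exclude at most $k$ of the $k+1$ hypotheses, and so they are realizable. By the Helly property, the set of all such examples is realizable.
\end{proof}

\paragraph{Main Result.}

\begin{theorem}\label{thm:upper}
If $H$ is a $k$-Helly class of VC-dimension at most $d$, then for all $\varepsilon,\delta \in (0,1)$,
$$\merm(\varepsilon,\delta) = {\cal O}\left(\frac{k}{\varepsilon}\Big(d\log k + \log\frac1\delta\Big)\right).$$
\end{theorem}

\begin{proof}
If $\varepsilon > 1/(8(k+1)^3)$, then the bound follows from Lemma~\ref{lem:vc}. Assume otherwise, and set
$$\alpha = (k+1)^2\varepsilon \leq \frac1{8(k+1)}, \qquad \beta = \frac{\delta}{(k+1)(k+4)}, \qquad \lambda = d\ln(k+1) + \ln\frac1\beta.$$
Let $b = 2\lceil C\lambda/\varepsilon\rceil$, for a large enough absolute constant $C$. We take $n = 2(k+1)b$ examples. We split their positions into batches $B_0,\ldots,B_k$ of size $b$, and a last batch $B_{k+1}$ of size $(k+1)b$. The learner proceeds as follows.
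\begin{itemize}
\item For $i = 0,\ldots,k$, let $R_i = \bigcup_{l<i} V(h_l)$. A position is {\em exposed} at round $i$ if its example is in $R_i$. Let $T_i$ be the set of examples at the exposed positions of all batches. If $B_i$ has at least $b/2$ unexposed positions, then we obtain $h_i$ by running the learner of Lemma~\ref{lem:bhmz}, for the class $H[T_i]$ and the parameters $\alpha,\beta$, on the examples at these positions. For $C$ large enough, $b/2$ examples suffice for this learner. Otherwise, $h_i$ is a fixed member of $H[T_i]$.
\item We output the hypothesis $h$ given by Lemma~\ref{lem:helly} for $h_0,\ldots,h_k$.
\end{itemize}
Once an example of the sample is violated by a candidate, all later candidates are consistent with it. So it is violated by at most one candidate, and $h$ is consistent with it. Hence we have defined an ERM learner. Moreover, $V(h)$ is contained in the union of the disjoint sets $D_i = V(h_i) \setminus R_i$, for $0 \leq i \leq k$.

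\smallskip
\noindent
Let $P_i$ be the distribution $P$ conditioned on the complement of $R_i$. The {\em history} before round $i$ consists of $h_0,\ldots,h_{i-1}$, the contents of $B_0,\ldots,B_{i-1}$, and the exposed positions with their examples. We claim that, given this history, the unexposed examples of $B_i,\ldots,B_{k+1}$ are independent with distribution $P_i$. This holds for $i=0$. Suppose it holds for $i$. The candidate $h_i$ depends only on the history, the contents of $B_i$ and fresh randomness. Conditioning on these does not change the law of the unexposed examples in the later batches. After exposing those that lie in $D_i$, the others are independent with distribution $P_{i+1}$. This proves the claim.

Call round $i$ {\em successful} if the following three conditions hold:
\begin{enumerate}
\item $P_i(D_i) \leq \alpha$;
\item in each of $B_{i+1},\ldots,B_{k+1}$, at most a fraction $\frac1{2(k+1)}$ of the positions have their example in $D_i$;
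\item every $g \in H$ consistent with the examples of $B_{k+1}$ that lie in $D_i$ has $P_i(V(g) \cap D_i) \leq \frac{\varepsilon}{k+1}$.
\end{enumerate}
Success is determined by the history before round $i+1$. Fix a history in which all rounds before $i$ were successful. Then at least half of each of $B_i,\ldots,B_{k+1}$ is unexposed.

The distribution $P_i$ is realizable in $H[T_i]$, and $P_i(D_i)$ is the error of $h_i$ under $P_i$. So Condition 1 fails with probability at most $\beta$. Fix $h_i$ such that it holds, and let $a = P_i(D_i) \leq \frac1{8(k+1)}$.

By a Chernoff bound, Condition 2 fails for a given batch with probability at most $e^{-b/(8(k+1))} \leq \beta$.

Condition 3 is trivial if $a \leq \varepsilon/(k+1)$. Otherwise, except with probability $e^{-a(k+1)b/16} \leq e^{-\varepsilon b/16} \leq \beta$, at least $a(k+1)b/4$ examples of $B_{k+1}$ lie in $D_i$. Given their number, they are independent draws from $P$ conditioned on $D_i$. We apply Lemma~\ref{lem:vc} to this distribution, with accuracy $\frac{\varepsilon}{(k+1)a} \geq (k+1)^{-3}$. It requires at most $4C_1\lambda(k+1)a/\varepsilon \leq a(k+1)b/4$ examples, and it yields Condition 3 except with probability $\beta$.

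\smallskip
\noindent
Altogether, round $i$ fails with probability at most $(k+4)\beta$. So all rounds are successful with probability at least $1-\delta$. In that case,
$$\err(h) = \sum_{i=0}^k P(V(h) \cap D_i) \leq \sum_{i=0}^k P_i(V(h) \cap D_i) \leq \varepsilon. \qedhere$$
\end{proof}

\section{A polynomial lower bound for ERM}\label{sec:lower}

We now show that a power of $k$ cannot be avoided in Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
For every large enough $k$ and every $d \geq \log_2 k$, there is a finite $k$-Helly class of VC-dimension at most $d$ such that $\merm(\varepsilon,\delta) = \Omega(dk^{1/10}/\varepsilon)$ for all $\varepsilon \leq 2^{-k^{1/9}}$ and $\delta \leq 1/8$.
\end{theorem}

The class will be a product of copies of a basic class $H_J$. We define $H_J$, bound its Helly number, and then analyze ERM on it.

\paragraph{Paths and forks.}
Fix an integer $J \geq 5$, and let $L = 2^J$ and $\chi = 800L^4$. The domain is the set of nodes of the complete binary tree with depths $0,\ldots,L-1$. Every node counts as its own ancestor and descendant. We write $\anc(U)$ for the set of all ancestors of the nodes in $U$, and we call $U$ {\em closed} if $U = \anc(U)$. The {\em tips} of a closed set are its nodes that have no child in the set.

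For $0 \leq j \leq J$, a {\em block of order $j$} consists of a node whose depth is a multiple of $2^j$, called its root, and of all its descendants at distance less than $2^j$. The blocks of a given order partition the tree, and the whole tree is the only block of order $J$. A block of order $j \geq 1$ is partitioned into blocks of order $j-1$: one {\em top half}, which has the same root, and several {\em bottom halves}. For a node $x$, let $D(x,j)$ be the set of descendants of $x$ in the block of order $j$ that contains $x$.

The nodes are coloured with $\chi$ colours, in a way fixed in Lemma~\ref{lem:colour} below. A {\em collision} is a pair of distinct nodes of the same colour. We identify a hypothesis with the set of nodes that it labels $1$. The class $H_J$ consists of the following sets:
\begin{itemize}
\item the {\em paths} $\anc(u)$, where $u$ is a leaf of the tree;
\item the {\em forks} $\anc(u_J,v_J,u_{J-1},v_{J-1},\ldots,u_j,v_j)$, where $1 \leq j \leq J$, the pair $\{u_j,v_j\}$ is a collision, and there are blocks $Q_J \supset Q_{J-1} \supset \cdots \supset Q_j$ such that each $Q_l$ has order $l$ and contains $u_l$ and $v_l$.
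\end{itemize}
Apart from $u_j \neq v_j$, the nodes that define a fork need not be distinct. The pairs with index $l > j$ serve to control the Helly number in the presence of positive examples.

Every hypothesis is closed, contains the root of the tree, and has at most $2J$ tips. A shattered set cannot contain a node together with one of its proper ancestors, and it is contained in some hypothesis. So $H_J$ has VC-dimension at most $2J$.

\paragraph{The Helly number.}
The next three lemmas hold for every colouring.

\begin{lemma}\label{lem:pigeon}
Let $i \geq 1$, and let $U \subseteq D(x,i)$ satisfy $\anc(U) \cap D(x,i) = U$. If $|U| > 3\chi^2$, then $U$ contains a collision whose two nodes are in the same block of order $i-1$.
\end{lemma}

\begin{proof}
Suppose not. Then each block of order $i-1$ has at most $\chi$ nodes of $U$. If $x$ is in a bottom half of its block of order $i$, then $|U| \leq \chi$. Otherwise, for every bottom half that meets $U$, the parent of its root is a node of $U$ in the top half. So at most $2\chi$ bottom halves meet $U$, and $|U| \leq \chi + 2\chi^2$. Both cases contradict $|U| > 3\chi^2$.
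\end{proof}

Let $A$ be a nonempty closed set. A pair $(x,i)$, with $x \in A$ and $1 \leq i \leq J$, is {\em admissible} for $A$ if $A \cup \anc(u,v) \in H_J$ for every collision $\{u,v\} \subseteq D(x,i)$ whose nodes are in the same block of order $i-1$.

\begin{lemma}\label{lem:extend}
Let $A$ be a nonempty closed set contained in some $F \in H_J$. Then there are an admissible pair $(x,i)$ for $A$ and nodes $u,v \in F \cap D(x,i)$ such that $A \cup \anc(u,v) \in H_J$.
\end{lemma}

\begin{proof}
If $F$ is a path, then $A = \anc(x)$ for some $x$. The pair $(x,J)$ is admissible, because $\anc(u,v)$ is a fork for every collision $\{u,v\}$. We take for $u=v$ the leaf of $F$.

Now let $F$ be a fork, with the notation of the definition. Let $i \geq j$ be the least index such that the root of $Q_i$ is in $A$. It exists because $A$ contains the root of the tree. For $l \geq i$, let $u_l'$ and $v_l'$ be the deepest ancestors of $u_l$ and $v_l$ in $A$. They lie in $Q_l$, since the root of $Q_l$ is in $A$. Let $A_0 = \anc(\{u'_l,v'_l : l \geq i\})$. We define $x$ as follows.
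\begin{itemize}
\item If $i=j$, then $x$ is the root of $Q_j$. Here $A = A_0$.
\item If $i>j$, then $x$ is the deepest node of $A$ among the ancestors of the root of $Q_{i-1}$. All the nodes $u_l,v_l$ with $l<i$ are descendants of this root, which is not in $A$. So their ancestors in $A$ are exactly the ancestors of $x$.
\end{itemize}
In both cases, $x \in Q_i$, $A = A_0 \cup \anc(x)$, and $u_j,v_j \in D(x,i)$.

Let $\{u,v\} \subseteq D(x,i)$ be a collision inside a block $Q'$ of order $i-1$. The blocks $Q_J,\ldots,Q_i,Q'$, with the pairs $(u'_l,v'_l)$ for $l \geq i$ followed by $(u,v)$, define the fork $A_0 \cup \anc(u,v)$. Since $x$ is an ancestor of $u$, this fork equals $A \cup \anc(u,v)$. Hence $(x,i)$ is admissible.

Finally, keep the blocks $Q_J,\ldots,Q_j$. Use the pair $(u'_l,v'_l)$ whenever $l \geq i$ and $l>j$, and the pair $(u_j,v_j)$ for all other indices $l$. This defines the fork $A \cup \anc(u_j,v_j)$.
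\end{proof}

\begin{lemma}\label{lem:helly-number}
The class $H_J$ is $k_J$-Helly, where $k_J = 14J^2L\chi^2 = \Theta(J^2L^9)$.
\end{lemma}

\begin{proof}
Let $S$ be an unrealizable set of examples. Call a node positive, resp. negative, if it occurs in $S$ with label $1$, resp. $0$. Let $A$ consist of the root and of all ancestors of positive nodes. Let $T$ be the closed set of nodes without a negative ancestor. A hypothesis $F$ is consistent with $S$ if and only if $A \subseteq F \subseteq T$.

If $A$ has more than $2J$ tips, then any $2J+1$ of them, labelled $1$, form an unrealizable subset of $S$. So assume that $A$ has at most $2J$ tips, whence $|A| \leq 2JL$. Let $W_1$ be the set of positive examples of $S$ located at tips of $A$. Every hypothesis consistent with $W_1$ contains $A$. If $A \not\subseteq T$, then $W_1$ and one negative example located in $A$ are unrealizable. So assume that $A \subseteq T$.

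Let $(x,i)$ be admissible for $A$. Then $|T \cap D(x,i)| \leq 3\chi^2$, since otherwise Lemma~\ref{lem:pigeon} would give a hypothesis $A \cup \anc(u,v) \subseteq T$. Let $N(x,i)$ be the set of nodes of $D(x,i) \setminus T$ whose parent is in $T \cap D(x,i)$. These nodes are negative, and there are at most $6\chi^2$ of them. Let $W_0$ be the set of negative examples located in the sets $N(x,i)$, over all admissible pairs. We have $|W_1 \cup W_0| \leq 2J + 2JL \cdot J \cdot 6\chi^2 \leq k_J$.

Suppose that some $F \in H_J$ is consistent with $W_1 \cup W_0$. Then $A \subseteq F$, and we take $(x,i)$, $u$ and $v$ from Lemma~\ref{lem:extend}. The segment from $x$ to $u$ lies in $F \cap D(x,i)$, starts in $T$, and avoids $N(x,i)$. So $u \in T$, and likewise $v \in T$. Then the hypothesis $A \cup \anc(u,v)$ is consistent with $S$, a contradiction.
\end{proof}

\paragraph{The hard distributions.}
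Let $g = J+5$ and $\ell = L-g \geq L/2$. A node is {\em deep} if its depth is at least $g$. There are $2^g = 32L$ nodes of depth $g$. Each of them lies on $2^{\ell-1}$ paths, and every path has $\ell$ deep nodes. For a closed set $A$, let $r(U,A)$ be the number of deep nodes in $\anc(U) \setminus A$.

\begin{lemma}\label{lem:colour}
There is a colouring such that, for a uniformly random path $f$,
$$\mathbb{E}_f \sum_{\text{collisions } \{u,v\}} 2^{-r(\{u,v\},f)} \leq \frac14.$$
\end{lemma}

\begin{proof}
We first claim that $\sum_u 2^{-r(u,A)} \leq 20L^2$ for every closed set $A$ with $|A| \leq 2L$. At most $34L$ nodes $u$ have $r(u,A) = 0$. We group the other nodes according to their topmost deep ancestor $y \notin A$. Either $y$ has depth $g$ or it is a child of a node of $A$, so there are at most $36L$ groups. In a group, the $2^s$ nodes at distance $s$ from $y$ have $r(u,A) = s+1$, so the group contributes at most $L/2$. The sum is at most $34L + 18L^2 \leq 20L^2$, as claimed.

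Since $r(\{u,v\},f) = r(u,f) + r(v, f \cup \anc(u))$, two applications of the claim show that the sum of $2^{-r(\{u,v\},f)}$ over all unordered pairs is at most $200L^4$. Under a uniformly random colouring, each pair is a collision with probability $1/\chi$. So the left-hand side has average at most $200L^4/\chi = 1/4$ over all colourings.
\end{proof}

From now on, $H_J$ is defined with this colouring.

\begin{lemma}\label{lem:planted}
For every real $n_0 \geq 2^L$, there are realizable distributions $P_f$, indexed by the paths $f$, with the following property. Let $m$ be an integer with $n_0 \leq m \leq (1+1/L)n_0$, and let $f$ be uniformly random. Then every ERM learner for $H_J$, given $m$ examples from $P_f$, has error at least $L/(4n_0)$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $a = 1-2^{-\ell/n_0}$ and $w = a/\ell$. Then $w \leq (\ln 2)/n_0 \leq 2^{-L}$ and $a \geq \ell/(2n_0) \geq L/(4n_0)$. Let $P_0$ give probability $w$ to the example $(u,0)$ for each deep node $u$, and the remaining probability to the root with label $1$. Let $P_f$ be $P_0$ conditioned on avoiding the deep nodes of $f$. The path $f$ has error $0$ under $P_f$.

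Call a set $U$ {\em alive} if no deep node of $\anc(U)$ occurs in the sample. The law $P_f^m$ is $P_0^m$ conditioned on $f$ being alive. The latter event has probability
$$\theta = (1-a)^m = 2^{-\ell m/n_0} \geq 2^{-\ell-1}.$$
Let $r = r(U,f)$. Bernoulli's inequality gives $1-a-rw \leq (1-a)^{1+r/\ell}$, and therefore
\begin{equation}\label{eq:alive}
P_f^m(U \text{ is alive}) = \left(\frac{1-a-rw}{1-a}\right)^m \leq (1-a)^{mr/\ell} \leq 2^{-r}.
\end{equation}
Every fork consistent with the sample contains an alive collision. By~\eqref{eq:alive} and Lemma~\ref{lem:colour}, the learner outputs a fork with probability at most $1/4$.

\smallskip
\noindent
We next bound the probability $p$ that the output is a path with the same node of depth $g$ as $f$. For a node $y$ of depth $g$, let $E_y$ be the event that the output is a path through $y$. Let $Z_y$ be the number of alive paths through $y$, divided by $2^{\ell-1}\theta$. Then $Z_y$ is the density of the law of the sample with respect to $P_0^m$, when $f$ is uniform among the paths through $y$. Fix such a path $f$. For $1 \leq s < \ell$, exactly $2^{s-1}$ paths $f'$ through $y$ have $r(f',f) = s$. By~\eqref{eq:alive}, the expected number of alive paths through $y$ under $P_f^m$ is at most $1 + (\ell-1)/2$. Writing $\mathbb{E}_0$ for expectation under $P_0^m$, we get
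$$\mathbb{E}_0[Z_y^2] \leq \frac{(\ell+1)/2}{2^{\ell-1}\theta} \leq 2(\ell+1) \leq 2L.$$
The events $E_y$ are disjoint, so the Cauchy--Schwarz inequality yields
$$p = \frac1{32L}\sum_y \mathbb{E}_0[Z_y\mathbf{1}_{E_y}] \leq \frac1{32L}\Big(\sum_y \mathbb{E}_0[Z_y^2]\Big)^{1/2} \leq \frac14.$$
Hence, with probability at least $1/2$, the output is a path that shares no deep node with $f$. Its error is $a/(1-a) \geq L/(4n_0)$.
\end{proof}

Let $H_J^t$ be the class on $t$ disjoint copies of the tree whose members restrict to a member of $H_J$ on each copy. Its VC-dimension is at most $2Jt$. It is $k_J$-Helly, because a set of examples is unrealizable if and only if its part in some copy is.

\begin{lemma}\label{lem:product}
If $\varepsilon \leq 2^{-L-6}$ and $\delta \leq 1/8$, then $H_J^t$ satisfies $\merm(\varepsilon,\delta) \geq tL/(32\varepsilon)$.
\end{lemma}

\begin{proof}
Consider an ERM learner with $n < tL/(32\varepsilon)$ examples. We choose a random realizable distribution for each copy, independently. An example is drawn by picking a uniformly random copy and then using its distribution. Suppose that, for each copy, the output has error at least $\eta$ under the distribution of this copy with probability at least $1/4$. By Markov's inequality, with probability at least $1/7 > \delta$ this happens for at least $t/8$ copies, and then the overall error is at least $\eta/8$. So it suffices to achieve this for some $\eta > 8\varepsilon$.

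If $n < 2^{L+1}t$, then in each copy we put probability $\eta = 2^{-L-2}$ on a fixed leaf, and the rest on the root. The label of the leaf is a fair coin, and both labels are realizable. With probability at least $1/2$ the leaf is not sampled, in which case the output errs on it with probability $1/2$.

Otherwise, let $n_0 = n/(t(1+\frac1{2L})) \geq 2^L$, and use in each copy the distribution $P_f$ of Lemma~\ref{lem:planted}, for a uniformly random $f$. The number $m$ of examples in a given copy is independent of the chosen paths. It has mean $(1+\frac1{2L})n_0$ and variance at most $2n_0$. By Chebyshev's inequality, $n_0 \leq m \leq (1+1/L)n_0$ except with probability $8L^2/n_0 \leq 1/2$. Given the positions of these $m$ examples, the other examples are independent of this copy. So the restriction of the output to this copy is the output of a randomized ERM learner for $H_J$. By Lemma~\ref{lem:planted}, we can take $\eta = L/(4n_0) \geq tL/(4n) > 8\varepsilon$.
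\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $J \geq 5$ be the largest integer with $k_J \leq k$. Then $k = \Theta(J^2L^9)$, and so $L/J = \Omega(k^{1/10})$. From $k \geq k_J$ we also get $2J \leq \log_2 k$ and $L+6 \leq k^{1/9}$. Let $t = \lfloor d/(2J)\rfloor \geq d/(4J)$. The class $H_J^t$ is $k$-Helly and has VC-dimension at most $d$. By Lemma~\ref{lem:product}, it satisfies $\merm(\varepsilon,\delta) \geq dL/(128J\varepsilon)$.
\end{proof}

\section{Proper learning of the hard classes}\label{sec:proper}

It remains to show that the lower bound is caused by consistency, rather than by properness.

\begin{theorem}\label{thm:separation}
For every small enough $\varepsilon > 0$, there is a finite class such that, for $\delta = 1/100$,
$$\merm(\varepsilon,\delta) = \Omega\left(\frac{\log(1/\varepsilon)}{\varepsilon}\right) \qquad \text{and} \qquad \mprop(\varepsilon,\delta) = {\cal O}\left(\frac{(\log\log(1/\varepsilon))^2}{\varepsilon}\right).$$
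\end{theorem}

We take the class $H_J$, where $J$ is the largest integer such that $\varepsilon \leq 2^{-L-6}$. Then $L = \Theta(\log(1/\varepsilon))$, and the first bound is Lemma~\ref{lem:product} for $t=1$. The second bound is a special case of the following lemma.

\begin{lemma}\label{lem:proper}
For all $\varepsilon,\delta \in (0,1)$, the class $H_J$ satisfies $\mprop(\varepsilon,\delta) = {\cal O}(J(J+\log(1/\delta))/\varepsilon)$.
\end{lemma}

The learner explores the tree one block at a time, and it discards nodes by a one-sided sampling test like the one in~\cite{DD19,Duc20}. A separate sample is used for each order of blocks, which prevents overfitting along a path.

\begin{proof}
Let $K = 3\chi^2+1$. We draw independent samples $S_0,S_1,\ldots,S_J$, where
$$|S_0| = \left\lceil \frac{8J}{\varepsilon}\ln\frac{6J}{\delta}\right\rceil, \qquad |S_j| = \left\lceil \frac8\varepsilon\ln\frac{18J^2LK^2}{\delta}\right\rceil \quad (1 \leq j \leq J).$$
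We use a recursive procedure {\sc Explore}$(y,j)$, which returns a set $\Lambda(y,j) \subseteq D(y,j)$ of at most $K$ nodes. For $j=0$, it returns $\{y\}$. For $j \geq 1$, it does the following.
\begin{itemize}
\item It calls {\sc Explore}$(y,j-1)$. It then calls {\sc Explore}$(y',j-1)$ for every $y' \in D(y,j) \setminus D(y,j-1)$ whose parent is in $\Lambda(y,j-1)$. The nodes returned by all these calls are the {\em candidates} of $(y,j)$. There are at most $K+2K^2 \leq 3K^2$ of them.
\item A candidate $u$ {\em passes} if no negative example of $S_j$ is located in $\anc(u)$. The procedure returns the candidates that pass, or the first $K$ of them in a fixed order if there are more.
\end{itemize}
Let $M(y,j) \subseteq D(y,j)$ be the set of nodes that occur as first argument of a call during {\sc Explore}$(y,j)$. It contains all the candidates of these calls, and $|M(y,j)| \leq (2K+2)^j$.

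Let $A$ consist of the root and of the ancestors of all positive examples of $S_0$. The learner lists all members of $H_J$ of the form $A \cup \anc(u,v)$, where $u,v \in \anc(M(x,i))$ for some $x \in A$ and $1 \leq i \leq J$. There are $2^{{\cal O}(J^2)}$ of them. It outputs one that violates the fewest examples in a fresh sample of size ${\cal O}((J^2+\log(1/\delta))/\varepsilon)$, or any hypothesis if the list is empty. The total number of examples is as claimed. If some listed hypothesis has error at most $\varepsilon/2$, then by Chernoff bounds the output has error at most $\varepsilon$, except with probability $\delta/3$. We prove that such a hypothesis is listed, except with probability $2\delta/3$.

\smallskip
\noindent
Let $F \in H_J$ have error $0$. Almost surely, $A \subseteq F$. The set $F$ is a union of at most $2J$ sets $\anc(z)$. In each of them, consider the shortest final segment whose positive examples have probability at least $\varepsilon/(8J)$, if there is one. Except with probability $\delta/3$, the sample $S_0$ hits all these segments. Then the positive examples located outside $A$ have total probability at most $\varepsilon/4$.

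Call a node $u$ {\em light} if the negative examples located in $\anc(u)$ have total probability at most $\varepsilon/8$. Ancestors of light nodes are light. The candidates of $(y,j)$ depend only on $S_1,\ldots,S_{j-1}$, so a candidate that is not light passes with probability at most $e^{-\varepsilon|S_j|/8}$. We take a union bound over the at most $6J^2LK^2$ candidates of the pairs $(y,j)$ with $y \in F$. Except with probability $\delta/3$, all those that pass are light. Assume from now on that both good events hold.

We claim that, for every $y \in F$ and every $j$, either $F \cap D(y,j) \subseteq \Lambda(y,j)$ or $M(y,j)$ contains $K$ light nodes. This is clear for $j=0$. Let $j \geq 1$, and suppose that $M(y,j)$ has fewer than $K$ light nodes. By induction, $F \cap D(y,j-1) \subseteq \Lambda(y,j-1)$. So {\sc Explore}$(y',j-1)$ is called for every $y' \in F$ that is the root of a bottom half in $D(y,j) \setminus D(y,j-1)$. By induction again, this call returns all of $F \cap D(y',j-1)$. Hence all nodes of $F \cap D(y,j)$ are candidates, and they all pass. The candidates that pass are light and belong to $M(y,j)$. There are fewer than $K$ of them, so they are all returned. This proves the claim.

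Finally, take $(x,i)$, $u$ and $v$ from Lemma~\ref{lem:extend}, applied to $A$ and $F$. If $F \cap D(x,i) \subseteq \Lambda(x,i)$, then $A \cup \anc(u,v)$ is listed. It lies between $A$ and $F$, so its error is at most $\varepsilon/4$. Otherwise, $M(x,i)$ contains $K > 3\chi^2$ light nodes. By Lemma~\ref{lem:pigeon}, applied to their ancestors in $D(x,i)$, there is a collision $\{u',v'\} \subseteq \anc(M(x,i)) \cap D(x,i)$ of light nodes in the same block of order $i-1$. Since $(x,i)$ is admissible, $A \cup \anc(u',v')$ belongs to $H_J$, and so it is listed. Its error is at most $\varepsilon/4 + 2 \cdot \varepsilon/8 = \varepsilon/2$.
\end{proof}

\end{document}
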